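\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\pc}{\mathcal P}
\newcommand{\sbf}{\mathbf S}
\newcommand{\T}{\mathbf T}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\eps}{\epsilon}
\newcommand{\dhalf}{D_t^{1/2}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ang}{Angle}

\begin{document}

\title[Parabolic corona decompositions: a short proof]{A Short Proof of the Corona Decomposition for Parabolic Uniformly Rectifiable Sets}
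\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bortz, Hoffman, Hofmann, Luna-Garcia and Nystr\"om that every parabolic uniformly rectifiable set has a bilateral corona decomposition by regular Lip(1,1/2) graphs. Each graph is built as a sum of smooth bumps, one for each dyadic cube, whose heights are controlled by the $\beta$ numbers. One application of Plancherel's theorem then leads both to the regularity of the graph and to the packing condition. The proof also shows that the BMO norm of the half-order time derivative can be taken arbitrarily small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A corona decomposition sorts the dyadic cubes of a set into a sparse family of bad cubes and a sparse family of regimes, in each of which the set stays close to a single Lipschitz graph. David and Semmes \cite{DS1,DS2} showed that an Ahlfors-David regular set has such a decomposition exactly when it is uniformly rectifiable. Hofmann, Martell and Mayboroda \cite{HMM} showed that the approximation can be made bilateral.

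For the heat equation, a Lipschitz condition in the parabolic metric is too weak: caloric measure on a Lip(1,1/2) graph may be singular \cite{KW}. Lewis and Murray \cite{LM} recovered quantitative absolute continuity for \emph{regular} graphs, those whose half-order time derivative lies in parabolic BMO. Hofmann, Lewis and Nystr\"om \cite{HLN,HLN1} then defined parabolic uniform rectifiability by a Carleson condition on $\beta$ numbers. The two notions are linked by the following theorem, which is stated precisely in Section \ref{s:main}.

\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{BHHLN}}]\label{t:intro}
Every parabolic uniformly rectifiable set in $\R^{n+1}$ has a bilateral corona decomposition by regular Lip(1,1/2) graphs.
\end{theorem}

The converse is proved in \cite{BHHLN1}, and applications appear in \cite{BHHLN2,BHS}. Our purpose is to give a short proof of Theorem \ref{t:intro}. It assumes only the existence of dyadic cubes and basic facts about the Fourier transform.

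The proof in \cite{BHHLN}, which is the only earlier one that we know, follows \cite{DS1} and has five stages. A graph is constructed by Whitney extension. The $\beta$ numbers of the set are transferred to the graph. The BMO bound is derived from the transferred estimate, as in \cite{HLN1}. The cubes at which the approximating plane has tilted are packed by means of a Calder\'on reproducing formula, a parabolic Poincar\'e inequality and a maximal function. Finally, the big pieces theory of \cite{BHHLN1} yields the bilateral weak geometric lemma, and the construction is run a second time.

We construct the graph differently. We go through the cubes $Q$ of a stopping time tree from large to small, and at each one we paste in the affine function $A_Q$ that approximates the set near $Q$:
\[
\psi\ \longmapsto\ \theta_QA_Q+(1-\theta_Q)\psi .
\]
The cutoff $\theta_Q$ is supported where the cutoff of the parent of $Q$ equals $1$. On that support, therefore, the parent has erased all earlier steps, and only boundedly many steps have acted since. It follows that the change made at $Q$ is a smooth bump of height at most $C\beta(Q)\ell(Q)$. Such bumps are almost orthogonal, so that
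\begin{equation}\label{e:intro}
\|\nabla_x\psi\|_2^2+\|\dhalf\psi\|_2^2\lesssim\sum_Q\beta(Q)^2\sigma(Q).
\end{equation}
The first term on the left packs the tilted cubes. The second, once localized, gives the BMO bound. The $\beta$ numbers of the graph are never estimated, and none of the tools listed in the previous paragraph is needed. For the bilateral estimate we keep the same graphs and count the holes directly.

Several ingredients come from earlier work. The stopping rule for angles, and the principle that tilting is paid for by an $L^2$ bound on a gradient, are due to David and Semmes \cite{DS1}. Stopping when a sum of squared $\beta$ numbers becomes large is a familiar device; see Bishop and Jones \cite{BJ}. Gluing planes scale by scale is Reifenberg's idea \cite{R}, developed for sets with holes by David and Toro \cite{DT}. The closest parabolic works are \cite{HHM}, where a Reifenberg parametrization gives corona decompositions by graphs that need not be regular, and \cite{BGHH}, where a square function bound is used to make that parametrization regular and bi-Lipschitz. Our recursion is a scalar substitute for such parametrizations. The estimates for sums of bumps in Section \ref{s:reg} are parabolic forms of standard ones \cite{U,FJ}. Subdividing regimes to obtain bilateral approximation is taken from \cite{HMM}, and it is known from \cite{HHM} that this improvement does not depend on the regularity of the graphs. Our contribution is the observation that pasting one cube at a time leads directly to \eqref{e:intro}, and that this estimate and its local version replace the analytic part of the proof.

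Section \ref{s:pre} contains the definitions. In Section \ref{s:main} we state the theorem and set up the stopping time. We construct the graphs in Section \ref{s:graph}, prove their regularity in Section \ref{s:reg}, and pack the stopping cubes in Section \ref{s:pack}. Section \ref{s:end} completes the proof. An elementary lemma on planes is proved in the appendix.

\section{Preliminaries}\label{s:pre}

Let $n\ge1$ and $d:=n+1$. We write $\X=(X,t)\in\R^n\times\R$, and we measure all distances and diameters in the metric
\[
d_p((X,t),(Y,s)):=|X-Y|+|t-s|^{1/2}.
\]
Open balls are denoted by $B(\X,r)$, and
\[
C_r(\X):=\{(Y,s):\ \max_i|y_i-x_i|<r,\ |s-t|<r^2\}.
\]
Thus $B(\X,r)\subset C_r(\X)\subset B(\X,(\sqrt n+1)r)$. Points of $\R^n=\R^{n-1}\times\R$ are written $\x=(x,t)$. The corresponding balls and cubes are $B'(\x,r)$ and $C'_r(\x)$, and their Lebesgue measure is a constant times $r^d$.

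Let $\pc$ be the family of hyperplanes of $\R^{n+1}$ that contain a line parallel to the $t$-axis. For $P,P'\in\pc$, let $\Ang(P,P')\in[0,\pi/2]$ be the angle between their normal lines. It satisfies the triangle inequality. If $n=1$, the variable $x$ is absent and all angles are zero.

\begin{definition}
Let $\Sigma\subset\R^{n+1}$ be closed, with $\diam\Sigma>0$, and let $\sigma$ be the restriction to $\Sigma$ of the $d$-dimensional Hausdorff measure of the metric $d_p$. We call $\Sigma$ \emph{parabolic Ahlfors-David regular} (ADR) with constant $M$ if
\[
M^{-1}r^d\le\sigma(C_r(\X))\le Mr^d,\qquad \X\in\Sigma,\quad 0<r<\diam\Sigma .
\]
For such a set put
\[
\gamma(\X,r)^2:=\inf_{P\in\pc}\frac1{\sigma(C_r(\X))}\int_{C_r(\X)}\frac{d_p(\Y,P)^2}{r^2}\,d\sigma(\Y).
\]
We call $\Sigma$ \emph{parabolic uniformly rectifiable} with constants $(M,\Gamma)$ if, in addition,
\begin{equation}\label{e:UR}
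\int_0^\rho\int_{C_\rho(\Z)}\gamma(\X,r)^2\,d\sigma(\X)\frac{dr}r\le\Gamma\rho^d,\qquad \Z\in\Sigma,\quad\rho>0 .
\end{equation}
\end{definition}

By a covering argument, the upper ADR bound holds for all centers and all radii, with a constant depending on $n$ and $M$.

For $f\in L^2(\R^{n-1}\times\R)$, the distribution $\dhalf f$ is defined by the Fourier multiplier $|\tau|^{1/2}$, where $(\xi,\tau)$ is dual to $(x,t)$. For $f\in C_c^\infty$ one has, with an absolute constant $\hat c$,
\begin{equation}\label{e:half}
\dhalf f(x,t)=\hat c\int_\R\frac{f(x,t+s)-f(x,t)}{|s|^{3/2}}\,ds .
\end{equation}
The parabolic BMO norm $\|g\|_*$ is the supremum of the mean oscillations of $g$ over the cubes $C'_r(\x)$.

\begin{definition}
A function $\psi:\R^{n-1}\times\R\to\R$ is \emph{regular Lip(1,1/2)} with parameters $b_1,b_2$ if
\[
|\psi(\x)-\psi(\y)|\le b_1d_p(\x,\y)\quad\text{for all }\x,\y,\qquad\text{and}\qquad\|\dhalf\psi\|_*\le b_2 .
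\]
The set $\{(x,\psi(x,t),t)\}$, or its image under a rigid motion of the spatial variables, is then a \emph{regular Lip(1,1/2) graph} with these parameters.
\end{definition}

\begin{lemma}[Christ \cite{Ch}]\label{l:cubes}
Let $\Sigma$ be ADR with constant $M$. There are constants $0<a<1\le c_*$, depending only on $n$ and $M$, and Borel partitions $\dd_k$ of $\Sigma$, indexed by the integers $k$ with $2^{-k}\le\diam\Sigma$, such that $\dd_{k+1}$ refines $\dd_k$ and each $Q\in\dd_k$ has a center $\Z_Q\in Q$ with
\[
\Sigma\cap B(\Z_Q,a2^{-k})\subset Q,\qquad\diam Q\le c_*2^{-k}.
\]
\end{lemma}

The ratio $1/2$ is obtained from Christ's construction by repeating generations. As usual, a cube is considered together with its generation, and $Q\subset R$ means that $Q$ is $R$ or a descendant of $R$. We write $\dd:=\bigcup_k\dd_k$, $\ell(Q):=2^{-k}$ for $Q\in\dd_k$, and $\widehat Q$ for the parent of $Q$. By ADR, $\sigma(Q)$ is comparable to $\ell(Q)^d$ and $\diam Q$ is comparable to $\ell(Q)$. The centers of the cubes in $\dd_k$ are $a2^{-k}$-separated.

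\begin{definition}
A family $\sbf\subset\dd$ is \emph{coherent} if
\begin{itemize}
\item[(a)] it has a member $Q(\sbf)$ that contains all the others;
\item[(b)] $Q\in\sbf$ and $Q\subset R\subset Q(\sbf)$ imply $R\in\sbf$;
\item[(c)] for each $Q\in\sbf$, it contains either all or none of the children of $Q$.
\end{itemize}
A family $\mathcal A\subset\dd$ is \emph{Carleson} with constant $N$ if
\[
\sum_{Q\in\mathcal A,\ Q\subset R}\sigma(Q)\le N\sigma(R)\qquad\text{for all }R\in\dd .
\]
\end{definition}

The children of the members of a Carleson family form a Carleson family. So do the parents, since $\sigma(\widehat Q)$ is comparable to $\sigma(Q)$, and hence so do the siblings.

\section{Statement of the main result}\label{s:main}

\begin{theorem}\label{t:main}
Let $\Sigma\subset\R^{n+1}$ be parabolic uniformly rectifiable with constants $(M,\Gamma)$, and let $0<\delta\le1/2$ and $\kappa\ge1$. There are a constant $N=N(n,M,\Gamma,\delta,\kappa)$ and a partition $\dd=\B\cup\G$ with the following properties.
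\begin{enumerate}
\item $\B$ is Carleson with constant $N$.
\item $\G$ is a disjoint union of coherent regimes $\sbf$.
\item The maximal cubes $Q(\sbf)$ form a Carleson family with constant $N$.
\item For each $\sbf$ there is a regular Lip(1,1/2) graph $\Sigma_\sbf$, with parameters $b_1=b_2=\delta$, such that for every $Q\in\sbf$, writing $C_Q:=C_{\kappa\diam Q}(\Z_Q)$,
\[
\sup_{\X\in\Sigma\cap C_Q}d_p(\X,\Sigma_\sbf)+\sup_{\Y\in\Sigma_\sbf\cap C_Q}d_p(\Y,\Sigma)\le\delta\diam Q .
\]
\end{enumerate}
\end{theorem}

This contains both the unilateral and the bilateral theorem of \cite{BHHLN}, where the parameters are $b_1=c(n,M)\delta$ and $b_2=b_2(n,M,\Gamma)$.

From now on, $C$ and the constants implicit in $\lesssim$ depend only on $n$, $M$ and $\kappa$. We use two auxiliary parameters,
\[
K:=(\sqrt n+1)\kappa c_*\ge2c_*,\qquad\eps:=c_0\delta,
\]
where $c_0=c_0(n,M,\kappa)\in(0,1)$ is small enough for the finitely many requirements below. Put $\lambda B_Q:=B(\Z_Q,\lambda K\ell(Q))$ and $B_Q:=1B_Q$. Then
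\begin{equation}\label{e:nest}
Q\cup C_Q\subset B_Q,\qquad d_p(\Z_Q,\Z_{\widehat Q})\le K\ell(Q),\qquad\lambda B_Q\subset\lambda B_{\widehat Q}\quad(\lambda\ge1).
\end{equation}

\subsection{The approximating planes}
For $Q\in\dd$, choose $P_Q\in\pc$ minimizing $\int_{30B_Q}d_p(\cdot,P)^2\,d\sigma$, and set
\[
\beta(Q)^2:=\inf_{P\in\pc}\ \ell(Q)^{-d-2}\int_{100B_Q}d_p(\cdot,P)^2\,d\sigma .
\]
We call $R$ a \emph{neighbor} of $Q$ if $\ell(R)\in\{\ell(Q),2\ell(Q)\}$ and $d_p(\Z_Q,\Z_R)\le21K\ell(Q)$. A cube has at most $C$ neighbors, among them itself and its parent. The larger ball in the definition of $\beta(Q)$ allows this one number to control the planes of all the neighbors.

\begin{lemma}\label{l:beta}
The following hold for $Q,R\in\dd$.
\begin{itemize}
\item[(i)] $\sum_{Q'\subset R}\beta(Q')^2\sigma(Q')\lesssim\Gamma\sigma(R)$.
\item[(ii)] $\beta(Q)\lesssim\beta(\widehat Q)$.
\item[(iii)] If $R$ is a neighbor of $Q$, then $\Ang(P_Q,P_R)\lesssim\beta(Q)$, and some point of $Q$ lies within $C\beta(Q)\ell(Q)$ of both planes.
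\item[(iv)] $\min\{1,d_p(\X,P_Q)/\ell(Q)\}^{d+2}\lesssim\beta(Q)^2$ for all $\X\in\Sigma\cap25B_Q$.
\end{itemize}
\end{lemma}

\begin{proof}
If $(\X,r)\in Q'\times(200K\ell(Q'),400K\ell(Q'))$, then $100B_{Q'}\subset C_r(\X)$, so $\beta(Q')\lesssim\gamma(\X,r)$. These product sets are disjoint, and (i) follows from \eqref{e:UR} with $\Z=\Z_R$ and $\rho=400K\ell(R)$. Item (ii) follows from \eqref{e:nest}.

If $R$ is a neighbor of $Q$, then $Q\subset30B_R\subset100B_Q$. By the choice of $P_R$,
\begin{equation}\label{e:nb}
\int_{30B_R}d_p(\cdot,P_R)^2\,d\sigma\le\beta(Q)^2\ell(Q)^{d+2}.
\end{equation}
This applies to $R=Q$ as well. Hence the mean of $d_p(\cdot,P_Q)^2+d_p(\cdot,P_R)^2$ over $Q$ is at most $C\beta(Q)^2\ell(Q)^2$. This gives the point required in (iii), and Lemma \ref{l:planes} gives the bound for the angle.

For (iv), let $r:=\frac12\min\{\ell(Q),d_p(\X,P_Q)\}$. The ball $B(\X,r)$ lies in $30B_Q$, at distance at least $r$ from $P_Q$. By ADR and \eqref{e:nb}, $r^{d+2}\lesssim\beta(Q)^2\ell(Q)^{d+2}$.
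\end{proof}

\subsection{The stopping time}
To have cubes from which to start, fix $\X_0\in\Sigma$ and set aside the family
\[
\B_0:=\{Q\in\dd:\ \X_0\in B_Q\}.
\]
It has at most $C$ cubes in each generation, so it is Carleson. By \eqref{e:nest}, it contains the ancestors of its members. Every cube is contained in a member of $\B_0$. Indeed, since $K\ge2c_*$, all its sufficiently large ancestors belong to $\B_0$ if $\Sigma$ is unbounded, and the whole first generation belongs to $\B_0$ if $\Sigma$ is bounded.

Given a cube $Q_0$, consider the maximal cubes $Q\subset Q_0$ that satisfy at least one of the conditions
\[
\text{(A)}\quad J(Q):=\sum_{Q\subset R\subset Q_0}\beta(R)^2>\eps^{d+2},
\qquad\qquad
\text{(B)}\quad\Ang(P_Q,P_{Q_0})>\delta/4 .
\]
The \emph{tree} $\T$ with top $Q_0$ consists of the cubes in $Q_0$ that are not strictly contained in one of these stopping cubes. The stopping cubes are disjoint and belong to $\T$. They are its minimal cubes, and we denote their family by $m(\T)$.

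We start a tree at each maximal cube of $\dd\setminus\B_0$, then at each child of a minimal cube of one of these trees, and so on. This partitions $\dd\setminus\B_0$ into trees. A tree is \emph{nontrivial} if it has more than one cube.

\begin{lemma}\label{l:flat}
If $\T$ is a nontrivial tree with top $Q_0$, then every $Q\in\T$ satisfies
\[
J(Q)\lesssim\eps^{d+2},\qquad\Ang(P_Q,P_{Q_0})\le\delta/3,\qquad\sup_{\Sigma\cap25B_Q}d_p(\cdot,P_Q)\lesssim\eps\ell(Q).
\]
In particular, $\beta(Q)^2\le J(Q)\lesssim\eps^2$.
\end{lemma}

\begin{proof}
The cube $Q_0$ satisfies neither (A) nor (B). If $Q\ne Q_0$, the same is true of $\widehat Q$. Lemma \ref{l:beta}(ii) then gives $J(Q)=J(\widehat Q)+\beta(Q)^2\lesssim\eps^{d+2}$, and (iii) gives $\Ang(P_Q,P_{Q_0})\le\delta/4+C\eps\le\delta/3$. The last estimate follows from the first and (iv).
\end{proof}

\section{Construction of the graphs by pasting affine functions}\label{s:graph}

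In this section and the next we fix a nontrivial tree $\T$ with top $Q_0$. After a rigid motion of the spatial variables, $P_{Q_0}=\{x_n=0\}$. Let $\pi(x,x_n,t):=(x,t)$ and $\z_Q:=\pi(\Z_Q)$. By Lemma \ref{l:flat}, for $Q\in\T$ the plane $P_Q$ is the graph of an affine function $A_Q$ of $x$ alone. We have $A_{Q_0}=0$ and
\begin{gather}
|\nabla A_Q|=\tan\Ang(P_Q,P_{Q_0})\le\delta/2,\label{e:slope}\\
|x_n-A_Q(x)|\lesssim\eps\ell(Q)\qquad\text{for }(x,x_n,t)\in\Sigma\cap25B_Q .\label{e:height}
\end{gather}

Let $U_Q:=B'(\z_Q,3K\ell(Q))$. By translating and parabolically dilating one fixed function, choose $\theta_Q\in C_c^\infty(U_Q)$ with $\theta_Q=1$ on $B'(\z_Q,2K\ell(Q))$. For $Q\ne Q_0$, \eqref{e:nest} gives
\begin{equation}\label{e:erase}
U_Q\subset\{\theta_{\widehat Q}=1\}\subset U_{\widehat Q}.
\end{equation}
We measure smooth functions on $U_Q$ by the scale-invariant norm
\[
[f]_Q:=\max_{|\alpha|+l\le2}\ \ell(Q)^{|\alpha|+2l-1}\sup_{U_Q}|\partial_x^\alpha\partial_t^lf| .
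\]

\begin{lemma}\label{l:near}
Let $Q,R\in\T$ with $\ell(R)\in\{\ell(Q),2\ell(Q)\}$ and $U_Q\cap U_R\ne\emptyset$. Then $R$ is a neighbor of $Q$, and $[A_R-A_Q]_Q\lesssim\beta(Q)$. In particular, for each $k$ the sets $U_Q$, $Q\in\T\cap\dd_k$, have overlap at most $C$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(Q)$ and suppose first that $\ell(R)=\ell$. We show by induction on the generation that $d_p(\Z_Q,\Z_R)\le10K\ell$. If $Q=Q_0$, then $R=Q$. Otherwise, by \eqref{e:erase}, the inductive hypothesis applies to the two parents, and so $d_p(\Z_Q,\Z_R)\le22K\ell$. Thus \eqref{e:height} applies to both centers. Since $d_p(\z_Q,\z_R)\le6K\ell$, their $x_n$-coordinates differ by at most $3K\ell+C\eps\ell\le4K\ell$, by \eqref{e:slope}. This completes the induction. If $\ell(R)=2\ell$, we apply this result to $\widehat Q$ and $R$ and obtain $d_p(\Z_Q,\Z_R)\le21K\ell$.

Since both slopes are at most $1/2$, Lemma \ref{l:beta}(iii) now gives $|\nabla A_R-\nabla A_Q|\lesssim\beta(Q)$, and also $|A_R-A_Q|\lesssim\beta(Q)\ell$ at some point of $\pi(Q)\subset U_Q$. Hence $[A_R-A_Q]_Q\lesssim\beta(Q)$.
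\end{proof}

List the cubes of $\T$ as $Q_0,Q_1,Q_2,\dots$, in order of nonincreasing size. The list may be finite. Set $\psi_0:=0$, $u_{Q_0}:=0$ and, for $j\ge1$,
\begin{equation}\label{e:rec}
\psi_j:=\theta_{Q_j}A_{Q_j}+(1-\theta_{Q_j})\psi_{j-1},\qquad u_{Q_j}:=\psi_j-\psi_{j-1}\in C_c^\infty(U_{Q_j}).
\end{equation}
The following lemma is the main step.

\begin{lemma}\label{l:bump}
If $Q=Q_j$, then $[u_Q]_Q+[\psi_j-A_Q]_Q\lesssim\beta(Q)$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Otherwise $\widehat Q=Q_i$ for some $i<j$. By \eqref{e:erase}, $\psi_i=A_{\widehat Q}$ on $U_Q$, so $[\psi_i-A_Q]_Q\lesssim\beta(Q)$ by Lemma \ref{l:near}.

Let $i<q\le j$ and $R=Q_q$. Then $\ell(R)\in\{\ell(Q),2\ell(Q)\}$ and
\[
\psi_q-A_Q=\theta_R(A_R-A_Q)+(1-\theta_R)(\psi_{q-1}-A_Q).
\]
If $U_R$ does not meet $U_Q$, this step changes nothing on $U_Q$. If it does, Lemma \ref{l:near} and the product rule give
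\[
[\psi_q-A_Q]_Q\le C\beta(Q)+C[\psi_{q-1}-A_Q]_Q .
\]
The second case occurs at most $C$ times, because $R$ is then a neighbor of $Q$. Therefore $[\psi_q-A_Q]_Q\lesssim\beta(Q)$ for all $i\le q\le j$. Taking $q=j-1$ and $q=j$ proves the lemma.
\end{proof}

By Lemma \ref{l:bump}, the bound $\beta(Q)\lesssim\eps$ and bounded overlap,
\begin{equation}\label{e:gen}
\sum_{Q\in\T\cap\dd_k}|\partial_x^\alpha\partial_t^lu_Q|\lesssim\eps\,2^{k(|\alpha|+2l-1)},\qquad|\alpha|+l\le2 .
\end{equation}
In particular,
\begin{equation}\label{e:tail}
\sum_{Q\in\T,\ \ell(Q)\le r}|u_Q|\lesssim\eps r,\qquad r>0 .
\end{equation}
Thus $\psi:=\sum_{Q\in\T}u_Q$ converges uniformly to a continuous function that vanishes outside $U_{Q_0}$. Let $\Sigma_\T$ be its graph.

\begin{lemma}\label{l:graph}
We have $|\psi(\x)-\psi(\y)|\le\delta\,d_p(\x,\y)$ for all $\x,\y$. Moreover, for $Q\in\T$,
\begin{align}
|\psi-A_Q|&\lesssim\eps\ell(Q)\qquad\text{on }B'(\z_Q,2K\ell(Q)),\label{e:aff}\\
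|x_n-\psi(x,t)|&\lesssim\eps\ell(Q)\qquad\text{for }(x,x_n,t)\in\Sigma\cap B_Q .\label{e:close}
\end{align}
\end{lemma}

\begin{proof}
If $Q=Q_j$, then $\psi_j=A_Q$ where $\theta_Q=1$. So \eqref{e:aff} follows from \eqref{e:tail}, and \eqref{e:close} then follows from \eqref{e:height}.

Next, $|\nabla_x\psi_j|\le\delta/2+C\eps$ on $U_{Q_j}$, by Lemma \ref{l:bump} and \eqref{e:slope}, while $\nabla_x\psi_j=\nabla_x\psi_{j-1}$ elsewhere. By induction, this bound holds everywhere and for every $j$. Let $r:=d_p(\x,\y)>0$ and $g:=\sum_{\ell(Q)>r}u_Q$. Then $g$ is one of the functions $\psi_j$. Also $|\partial_tg|\lesssim\eps/r$ by \eqref{e:gen}, and $|\psi-g|\lesssim\eps r$ by \eqref{e:tail}. Hence
\[
|\psi(\x)-\psi(\y)|\le(\delta/2+C\eps)r+C(\eps/r)r^2+C\eps r\le\delta r .\qedhere
\]
\end{proof}

\section{Summing the bumps: regularity of the graphs}\label{s:reg}

\begin{lemma}\label{l:orth}
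Let $\T'$ be any subfamily of $\T$, and let $f:=\sum_{Q\in\T'}u_Q$. Then
\[
\|\nabla_xf\|_2^2+\|\dhalf f\|_2^2\lesssim\sum_{Q\in\T'}\beta(Q)^2\sigma(Q).
\]
\end{lemma}

\begin{proof}
Let $v_k:=\sum_{Q\in\T'\cap\dd_k}u_Q$. By \eqref{e:gen}, the series $f=\sum_kv_k$ converges absolutely in $L^2$. Put $\rho:=(|\xi|^4+\tau^2)^{1/2}$ and $w_k:=4^k+4^{-k}\rho^2$. Plancherel's theorem, Lemma \ref{l:bump} and bounded overlap give
\[
\int w_k|\widehat{v_k}|^2\lesssim4^k\|v_k\|_2^2+4^{-k}\big(\|\Delta_xv_k\|_2^2+\|\partial_tv_k\|_2^2\big)\lesssim\sum_{Q\in\T'\cap\dd_k}\beta(Q)^2\sigma(Q).
\]
For $\rho>0$ we have $\sum_k\rho/w_k\le\sum_k\min\{4^{-k}\rho,4^k/\rho\}\le3$. By the Cauchy-Schwarz inequality,
\[
(|\xi|^2+|\tau|)\,|\widehat f|^2\le2\rho\,\Big(\sum_k|\widehat{v_k}|\Big)^2\le6\sum_kw_k|\widehat{v_k}|^2 .
\]
Integrating in $(\xi,\tau)$ proves the lemma.
\end{proof}

\begin{lemma}\label{l:bmo}
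We have $\|\dhalf\psi\|_*\lesssim\eps$. Consequently, $\Sigma_\T$ is a regular Lip(1,1/2) graph with parameters $b_1=b_2=\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:flat}, $\sum_{Q\in\T}\beta(Q)^2\mathbf 1_Q\le\sup_\T J\lesssim\eps^2$. Integrating over a cube $R$ gives
\begin{equation}\label{e:small}
\sum_{Q\in\T,\ Q\subset R}\beta(Q)^2\sigma(Q)\lesssim\eps^2\sigma(R).
\end{equation}
In particular the sum over all of $\T$ is finite, so $\dhalf\psi_j\to\dhalf\psi$ in $L^2$ by Lemma \ref{l:orth}. It therefore suffices to bound the mean oscillation of $\dhalf\psi_j$ on $I=C'_r(\x_0)$ by $C\eps$, uniformly in $j$ and $I$. Let $2I:=C'_{2r}(\x_0)$ and split $\T$ into
\begin{gather*}
\T_1:=\{Q:\ell(Q)\le r,\ U_Q\cap2I\ne\emptyset\},\qquad\T_2:=\{Q:\ell(Q)\le r,\ U_Q\cap2I=\emptyset\},\\
\T_3:=\{Q:\ell(Q)>r\}.
\end{gather*}
Split the finite sum $\psi_j=\sum_{i\le j}u_{Q_i}$ accordingly as $f_1+f_2+f_3$.

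By \eqref{e:erase}, a maximal cube $R$ of $\T_1$ either is $Q_0$ or has $r/2<\ell(R)\le r$. There are at most $C$ such cubes, by bounded overlap and a comparison of volumes. Lemma \ref{l:orth} and \eqref{e:small} give $\|\dhalf f_1\|_2^2\lesssim\eps^2r^d$. Hence the mean of $|\dhalf f_1|$ on $I$ is at most $C\eps$.

The function $f_2$ vanishes on $2I$, and $|f_2|\lesssim\eps r$ by \eqref{e:tail}. By \eqref{e:half},
\[
|\dhalf f_2|\lesssim\eps r\int_{|s|>r^2}|s|^{-3/2}\,ds\lesssim\eps\qquad\text{on }I .
\]

Finally, group $f_3$ by generations as $\sum_{2^kr<1}v_k$. Let $\x,\y\in I$, and put $g_k:=v_k(\cdot+\y-\x)-v_k$. The increment $\y-\x$ has size at most $Cr$ in space and $2r^2$ in time. So \eqref{e:gen} gives $|g_k|\lesssim\eps r$ and $|\partial_tg_k|\lesssim\eps r4^k$. By \eqref{e:half},
\[
|\dhalf v_k(\y)-\dhalf v_k(\x)|=|\dhalf g_k(\x)|\lesssim\eps r\int_\R\frac{\min\{1,4^k|s|\}}{|s|^{3/2}}\,ds\lesssim\eps\,2^kr .
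\]
Summing over $2^kr<1$ shows that $\dhalf f_3$ oscillates by at most $C\eps$ on $I$.
\end{proof}

\section{Packing the minimal cubes}\label{s:pack}

\begin{lemma}\label{l:pack}
Every tree $\T$ satisfies
\[
\sum_{Q\in m(\T)}\sigma(Q)\lesssim\eps^{-d-2}\sum_{R\in\T}\beta(R)^2\sigma(R).
\]
\end{lemma}

\begin{proof}
Since the minimal cubes are disjoint,
\[
\sum_{Q\in m(\T)}J(Q)\sigma(Q)=\sum_{R\in\T}\beta(R)^2\sum_{Q\in m(\T),\ Q\subset R}\sigma(Q)\le\sum_{R\in\T}\beta(R)^2\sigma(R).
\]
This handles the minimal cubes that satisfy (A). The top never satisfies (B), so for the remaining cubes we may assume that $\T$ is nontrivial and use the function $\psi$ of Section \ref{s:graph}.

The balls $V_Q:=B'(\z_Q,a\ell(Q)/4)$, $Q\in m(\T)$, are disjoint. Indeed, suppose that $V_Q$ meets $V_R$ and $\ell(R)\le\ell(Q)$. Then $d_p(\z_Q,\z_R)<a\ell(Q)/2$. By the Lipschitz bound for $\psi$, and \eqref{e:close} applied to each center,
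\[
d_p(\Z_Q,\Z_R)\le(1+\delta)a\ell(Q)/2+C\eps\ell(Q)<a\ell(Q).
\]
Thus $\Z_R\in Q$, which forces $R=Q$.

Now let $Q\in m(\T)$ satisfy (B), so that $|\nabla A_Q|>\delta/4$. Choose $\phi\in C_c^\infty(V_Q)$ with $\int\phi=1$, $\|\phi\|_2^2\lesssim\ell(Q)^{-d}$ and $\|\nabla_x\phi\|_1\lesssim\ell(Q)^{-1}$. Integration by parts and \eqref{e:aff} give
\[
\Big|\int\phi\,\nabla_x\psi\Big|=\Big|\nabla A_Q-\int(\psi-A_Q)\nabla_x\phi\Big|\ge\frac\delta4-C\eps\ge\frac\delta8 .
\]
By the Cauchy-Schwarz inequality, $\delta^2\sigma(Q)\lesssim\int_{V_Q}|\nabla_x\psi|^2$. We sum over these cubes, apply Lemma \ref{l:orth} with $\T'=\T$, and use $\delta^{-2}\le\eps^{-d-2}$.
\end{proof}

\begin{corollary}\label{c:pack}
The family $\B_1:=\bigcup_\T m(\T)$ and the family of tops of trees are Carleson, with constant $C(1+\Gamma)\eps^{-d-2}$.
\end{corollary}

\begin{proof}
Fix $R\in\dd$. A tree that contains a subcube of $R$ either contains $R$ or has its top inside $R$. There is at most one tree of the first kind, and its minimal cubes inside $R$ have total measure at most $\sigma(R)$. For the trees of the second kind, we sum Lemma \ref{l:pack} and use Lemma \ref{l:beta}(i). This proves the claim for $\B_1$. Every top is a child of a cube in $\B_0\cup\B_1$.
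\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{s:end}

It remains to discard the cubes near which the graph passes over a hole of $\Sigma$. Let $\B_2$ be the family of cubes $Q$ that belong to a nontrivial tree $\T$ and for which some point $\Y_Q\in\Sigma_\T\cap B_Q$ satisfies $d_p(\Y_Q,\Sigma)>\eps\ell(Q)$.

\begin{lemma}\label{l:holes}
The family $\B_2$ is Carleson, with constant $C(1+\Gamma)\eps^{-2d-3}$.
\end{lemma}

\begin{proof}
Fix a nontrivial tree $\T$ and use its coordinates. The function
\[
h(x,t):=d_p\big((x,\psi(x,t),t),\Sigma\big)
\]
is $2$-Lipschitz with respect to $d_p$. For $Q\in\B_2\cap\T$, let $W_Q:=B'(\pi(\Y_Q),\eps\ell(Q)/4)$. Then $W_Q\subset U_Q$, and
\[
\eps\ell(Q)/2\le h\le2K\ell(Q)\qquad\text{on }W_Q .
\]
A given point can therefore lie in the sets $W_Q$ of at most $C\log(1/\eps)$ generations. By Lemma \ref{l:near}, it lies in at most $C$ of them in each generation. If $Q\subset R\in\T$, then $W_Q\subset U_R$ by \eqref{e:erase}. Hence, for $R\in\T$,
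\begin{equation}\label{e:holes}
\sum_{\substack{Q\in\B_2\cap\T\\ Q\subset R}}\sigma(Q)\lesssim\eps^{-d}\sum_{\substack{Q\in\B_2\cap\T\\ Q\subset R}}|W_Q|\lesssim\eps^{-d-1}|U_R|\lesssim\eps^{-d-1}\sigma(R).
\end{equation}
Now let $R\in\dd$ be arbitrary. We apply \eqref{e:holes} to $R$ itself, if it lies in a nontrivial tree, and to the top of each nontrivial tree inside $R$. Summing with Corollary \ref{c:pack} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\B$ consist of the cubes in $\B_0\cup\B_1\cup\B_2$ and all their siblings, and let $\G:=\dd\setminus\B$. By Corollary \ref{c:pack} and Lemma \ref{l:holes}, (1) holds with
\[
N=C(1+\Gamma)\delta^{-2d-3}.
\]

Starting from $Q\in\G$, pass to successive parents for as long as they lie in $\G$. This process ends, because $Q$ has an ancestor in $\B_0$. We group the cubes of $\G$ into regimes $\sbf$ according to the last cube reached, which is $Q(\sbf)$. Conditions (a) and (b) of coherence are immediate, and (c) holds because $\B$ contains the siblings of its members. Each $Q(\sbf)$ is a child of a cube in $\B$. This proves (2) and (3).

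A regime $\sbf$ contains no cube of $\B_0\cup\B_1$. It therefore lies in the tree $\T$ that contains $Q(\sbf)$, and this tree is nontrivial. Set $\Sigma_\sbf:=\Sigma_\T$. This graph has the required parameters, by Lemma \ref{l:bmo}. Let $Q\in\sbf$, and recall that $C_Q\subset B_Q$. The first supremum in (4) is at most $C\eps\ell(Q)$, by \eqref{e:close}. The second is at most $\eps\ell(Q)$, because $Q\notin\B_2$. Since $\ell(Q)\lesssim\diam Q$, their sum is at most $\delta\diam Q$ when $c_0$ is small.
\end{proof}

\appendix
\section{A lemma concerning approximating planes}

The following standard fact is an $L^2$ counterpart of the lemmas in \cite[Appendix A]{BHHLN}, and it rests on the same covering argument.

\begin{lemma}\label{l:planes}
Let $\Sigma$ be ADR, let $Q\in\dd$ and let $P,P'\in\pc$. Then
\[
\Ang(P,P')^2\,\ell(Q)^2\,\sigma(Q)\lesssim\int_Q\big(d_p(\cdot,P)^2+d_p(\cdot,P')^2\big)\,d\sigma .
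\]
\end{lemma}

\begin{proof}
We may assume that $\vartheta:=\Ang(P,P')>0$. Then $n\ge2$ and $P\cap P'=L\times\R$, where $L\subset\R^n$ is an affine subspace of dimension $n-2$. In suitable orthonormal coordinates $(y_1,y_2)$ normal to $L$, the distances to $P$ and $P'$ are $|y_2|$ and $|y_1\sin\vartheta-y_2\cos\vartheta|$. Hence
\begin{equation}\label{e:sin}
d_p(\cdot,L\times\R)\sin\vartheta\le(|y_1|+|y_2|)\sin\vartheta\le2d_p(\cdot,P)+d_p(\cdot,P').
\end{equation}
For $0<s<1$, the points of $Q$ within $s\ell(Q)$ of $L\times\R$ can be covered by $Cs^{-(n-2)}s^{-2}$ balls of radius $s\ell(Q)$. By ADR, their measure is at most $Cs\,\sigma(Q)$. Choose $s=s(n,M)$ so that this is at most $\sigma(Q)/2$. Squaring \eqref{e:sin} and integrating over the rest of $Q$ proves the lemma.
\end{proof}

\begin{thebibliography}{BHHLN2}

\bibitem[BJ]{BJ} C. J. Bishop and P. W. Jones, \emph{Harmonic measure, $L^2$ estimates and the Schwarzian derivative}, J. Anal. Math. \textbf{62} (1994), 77--113.

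\bibitem[BGHH]{BGHH} S. Bortz, A. Gurung, P. Hidalgo-Palencia and M. Hyde, \emph{Characterization of parabolic rectifiability in terms of Jones' square function}, arXiv:2611.22866.

\bibitem[BHHLN]{BHHLN} S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna-Garcia and K. Nystr\"om, \emph{Corona decompositions for parabolic uniformly rectifiable sets}, J. Geom. Anal. \textbf{33} (2023); arXiv:2103.12497.

\bibitem[BHHLN1]{BHHLN1} S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna-Garcia and K. Nystr\"om, \emph{Coronizations and big pieces in metric spaces}, Ann. Inst. Fourier \textbf{72} (2022); arXiv:2008.11544.

\bibitem[BHHLN2]{BHHLN2} S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna-Garcia and K. Nystr\"om, \emph{Carleson measure estimates for caloric functions and parabolic uniformly rectifiable sets}, arXiv:2103.12502.

\bibitem[BHS]{BHS} S. Bortz, M. Hyde and M. Sharp, \emph{Big pieces of regular parabolic (bi-)Lipschitz images is equivalent to parabolic uniform rectifiability}, arXiv:2608.23250.

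\bibitem[Ch]{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990), 601--628.

\bibitem[DS1]{DS1} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$: Beyond Lipschitz graphs}, Ast\'erisque \textbf{193} (1991).

\bibitem[DS2]{DS2} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. \textbf{38}, Amer. Math. Soc., 1993.

\bibitem[DT]{DT} G. David and T. Toro, \emph{Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1012.

\bibitem[FJ]{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem[HHM]{HHM} J. Hoffman, M. Hyde and M. Mourgoglou, \emph{Parabolic Reifenberg parametrizations and corona decompositions, with applications to singular integrals}, arXiv:2610.42142.

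\bibitem[HLN]{HLN} S. Hofmann, J. L. Lewis and K. Nystr\"om, \emph{Existence of big pieces of graphs for parabolic problems}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 355--384.

\bibitem[HLN1]{HLN1} S. Hofmann, J. L. Lewis and K. Nystr\"om, \emph{Caloric measure in parabolic flat domains}, Duke Math. J. \textbf{122} (2004), 281--346.

\bibitem[HMM]{HMM} S. Hofmann, J. M. Martell and S. Mayboroda, \emph{Uniform rectifiability, Carleson measure estimates, and approximation of harmonic functions}, Duke Math. J. \textbf{165} (2016), 2331--2389.

\bibitem[KW]{KW} R. Kaufman and J.-M. Wu, \emph{Parabolic measure on domains of class Lip $1/2$}, Compositio Math. \textbf{65} (1988), 201--207.

\bibitem[LM]{LM} J. L. Lewis and M. A. M. Murray, \emph{The method of layer potentials for the heat equation in time-varying domains}, Mem. Amer. Math. Soc. \textbf{114} (1995), no. 545.

\bibitem[R]{R} E. R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. \textbf{104} (1960), 1--92.

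\bibitem[U]{U} A. Uchiyama, \emph{A constructive proof of the Fefferman-Stein decomposition of $\mathrm{BMO}(\R^n)$}, Acta Math. \textbf{148} (1982), 215--241.

\end{thebibliography}

\end{document}
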